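\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.58cm]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Existence and Uniqueness of Supply and Demand Function Equilibria in Input-Output Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms in a production network compete by submitting supply and demand schedules. For arbitrary networks and arbitrary convex quadratic technologies, I show that there is exactly one linear equilibrium if and only if two explicit rank conditions hold. Three traders in every market are not enough. I then drop the restriction to linear schedules. With fixed input proportions, decreasing returns and demand shocks of full support, every ex-post equilibrium in smooth, monotone schedules with finite price impacts is linear. For general technologies, arbitrarily small shocks to demand and costs single out the unique linear equilibrium.
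\end{abstract}

\section*{Introduction}

When firms along a supply chain all have power over both their input and their output prices, is there an equilibrium with trade, and is there only one? \citet{biz} models this situation as a game in which firms submit supply and demand schedules to a set of double auctions. He uses the resulting Supply and Demand Function Equilibrium (SDFE) to study markups, markdowns and mergers. The analysis rests on his Theorem 1, which states that the equilibrium exists and is unique when each firm uses inputs in fixed proportions, has decreasing returns to labor, and chooses the slope of a linear schedule.

That theorem leaves three questions open. The first is whether firms trade at all. Existence is obtained from a fixed point that may have zero slopes, in which case prices need not be defined, while the uniqueness argument covers positive slopes. The second concerns technology. With substitutable inputs only a smallest and a largest equilibrium are obtained, and constant returns are excluded. The third concerns linearity. The linear equilibrium is shown to survive when firms may choose arbitrary schedules, but other equilibria are not ruled out.

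This paper has three main results. Theorem \ref{thm:linear} settles the first two questions. It allows any network and any convex quadratic technology, including multi-product firms and constant returns. There is exactly one linear equilibrium if and only if two conditions hold. One says that the price changes that consumers do not feel are felt by sufficiently many firms. The other says that constant-returns activities do not overlap too much. In a layered supply chain with decreasing returns, for instance, there is an equilibrium with trade if and only if at most one layer is a monopoly.

Theorem \ref{thm:known} addresses the third question for the technology and networks of \citet{biz}. Costs are known, and demand shocks in all markets have full support. Firms may submit any smooth monotone schedules that leave price impacts finite. Then every ex-post equilibrium is linear, so that the conditions of Theorem \ref{thm:linear} govern existence and uniqueness in this much larger game. Theorem \ref{thm:shocks} obtains uniqueness among nonlinear schedules for every convex quadratic technology, provided costs are also uncertain. In that case the shocks can be arbitrarily small.

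As an application, Proposition \ref{prop:uni} shows that the models with unilateral and local market power have a unique equilibrium too. Comparing them with multilateral market power therefore requires no equilibrium selection.

\subsection*{Related literature}

The paper relates to three lines of work: linear equilibria in networked markets, nonlinear supply function equilibria, and Brascamp--Lieb inequalities.

\citet{mr} characterize linear equilibria in decentralized asset markets through a monotone fixed-point equation for price impacts. Besides \citet{biz}, the closest antecedent of Theorem \ref{thm:linear} is \citet{ak}. Their traders have strictly concave quadratic payoffs and can hold any portfolio of a given subset of assets. They prove that a linear equilibrium exists if and only if every asset has at least three traders, that it is unique, and that best replies converge to it. Their result is a special case of Theorem \ref{thm:linear}, and the monotone iteration that I use for convergence appears in their paper. Production ties the trades of different goods together, and then counting traders market by market gives the wrong answer. \citet{hrw} study multi-product supply functions without firm-to-firm trade. \citet{biz25} proves existence for non-parametric technologies, assuming convex-valued best replies.

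\citet{km} show that unbounded demand shocks single out the linear equilibrium in one market with identical firms, linear demand and linear marginal costs. Affine equilibria with asymmetric firms are studied by \citet{bgk}. Theorem \ref{thm:known} is a version of the Klemperer--Meyer result for asymmetric firms in a network, with quantities of either sign. I am not aware of an earlier proof even in the one-market case. \citet{dz} rule out nonlinear ex-post equilibria for one asset and symmetric, privately informed traders (at least four, or three with private values). Theorem \ref{thm:shocks} follows them in exploiting the rivals' private information, and covers many goods and asymmetric firms.

The idea of using a potential comes from \citet{biz}, who shows that one exists for scalar slopes without computing it. I give a formula that is valid for matrix slopes. It has the form of the Gaussian functional of Brascamp--Lieb theory, and I borrow from that theory the Cauchy--Binet expansion \citep{barthe}, the use of dimension conditions on subspaces \citep{bcct}, and geodesic concavity \citep{svy}.

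Section \ref{sec:simple} presents an example and Section \ref{sec:model} the model. Section \ref{sec:solution} states the theorem on linear equilibria, and Section \ref{sec:network} translates it into conditions on the network. Section \ref{sec:general} treats nonlinear schedules, and Section \ref{sec:multi} restricted market power. All proofs are in the Appendix.

\section{A simple example}\label{sec:simple}

Consider a supply chain with three layers. Firm $U$ makes good 3 from labor. A middle layer of two or more firms turns good 3 into good 2, one for one. Firm $D$ turns good 2 into good 1, for which consumer demand is $A-bp_1$. Producing $y$ units costs each firm $hy^2/2$ in labor, with $h>0$.

Each firm offers a quantity proportional to its margin, the output price minus the input price. Call the slopes of the two monopolists $B_U$ and $B_D$, and let $B_M$ be the sum of the slopes in the middle layer. If $D$ sells $y$ units, it receives the price $(A-y)/b$ and pays the price $y/B_M+y/B_U$. Its first-order condition, and the analogous one for $U$, give
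\[
\frac1{B_D}=h+\frac1b+\frac1{B_M}+\frac1{B_U},\qquad
\frac1{B_U}=h+\frac1b+\frac1{B_M}+\frac1{B_D}.
\]
These equations require $B_D<B_U<B_D$. There is no equilibrium with positive slopes, however many firms trade each intermediate good.

To see the reason, raise $p_2$ and $p_3$ by the same amount. Consumers and middle firms are unaffected, and money passes from $D$ to $U$. In this direction of the price space the economy is a bilateral monopoly. A general condition must therefore count the firms exposed to each \emph{subspace} of price changes.

\section{The model}\label{sec:model}

\subsection{Setting}

\paragraph{Notation} Transposes are denoted by $\top$ and derivatives by primes. For symmetric matrices, $X\succeq Y$ ($X\succ Y$) means that $X-Y$ is positive semidefinite (definite). Profiles of matrices are compared firm by firm.

\paragraph{Firms and technology} There are $m$ goods and $n$ firms, and the wage is 1. Firm $i$ has $r_i$ activities. Running them at levels $y_i\in\RR^{r_i}$ yields the net output $V_iy_i\in\RR^m$, where $V_i$ has full column rank. At prices $p$, profit is
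\[
\pi_i=y_i\T z_i-\tfrac12y_i\T H_iy_i,\qquad z_i:=V_i\T p-f_i .
\]
Here $f_i\in\RR^{r_i}$ and $H_i\succeq0$ describe labor costs, and $z_i$ is the vector of margins. The activities in $\ker H_i$ have constant returns. As in \citet{biz}, prices and quantities may have either sign.

\paragraph{Consumers} Final demand is $A-B_cp$, with $A\in\RR^m$. The symmetric matrix $B_c$ is positive definite on a set $\mathcal C$ of consumption goods and zero elsewhere. The other goods are \emph{pure intermediates}, and for them $A_g$ is a price-inelastic outside order, possibly zero. I assume throughout that every price change matters to somebody: if $B_cu=0$ and $V_i\T u=0$ for all $i$, then $u=0$.

\begin{example}[Leontief economies]\label{ex:leontief}
Call the economy \emph{Leontief} if $r_i=1$ and $H_i=h_i>0$ for all $i$, and write $v_i$ for $V_i$. The main model of \citet{biz} is the Leontief economy with $h_i=1/k_i$ in which $v_i$ has entry 1 for the firm's output, a negative entry for each input, and zeros elsewhere. In that model every good has a producer and is linked to a consumption good by a chain of input-output relations. The technology is also viable: some positive $p$ has $v_i\T p>0$ for all $i$. I call such an economy a \emph{standard network}.
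\end{example}

\begin{example}[Substitutable inputs]\label{ex:subst}
In the Supplemental Appendix of \citet{biz}, each firm can trade any bundle of a set $\mathcal N(i)$ of goods. The columns of $V_i$ are then the coordinate vectors of these goods, and $H_i\succ0$.
\end{example}

\subsection{The game}

A \emph{state} is a pair $(A,f)$, where $f=(f_1,\dots,f_n)$. Firm $i$ submits a schedule $y_i=s_i(p,f_i)$, and prices solve
\begin{equation}\label{eq:clear}
B_cp+\sum_jV_js_j(p,f_j)=A.
\end{equation}
I use the ex-post notion of equilibrium, under which each firm is at the best point of its residual schedule in every state.

\begin{defi}
A profile of schedules is an \emph{SDFE on a set $\mathcal E$ of states} if, in each state of $\mathcal E$, equation \eqref{eq:clear} has a unique solution $p$, and for each $i$ the pair $(p,s_i(p,f_i))$ maximizes $\pi_i$ among the pairs $(\tilde p,y_i)$ with
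\[
V_iy_i+B_c\tilde p+\sum_{j\ne i}V_js_j(\tilde p,f_j)=A.
\]
A \emph{linear SDFE} is an SDFE on the set of all states with $s_i=B_iz_i$ and $B_i$ symmetric and positive definite.
\end{defi}

Positive definiteness expresses that all activities are in use. Linearity, symmetry and positive definiteness are derived, rather than assumed, in Section \ref{sec:general}.

\section{Solution: existence and uniqueness}\label{sec:solution}

\subsection{Price impact and best reply}

For a profile $B=(B_1,\dots,B_n)$, define
\[
M(B)=B_c+\sum_jV_jB_jV_j\T,\qquad M_{-i}(B)=M(B)-V_iB_iV_i\T .
\]
When $M_{-i}$ is invertible, the \emph{price impact} of firm $i$ on its margins is $\Lambda_i(B)=V_i\T M_{-i}(B)^{-1}V_i$.

\begin{lemma}\label{lem:br}
A positive definite profile $B$ is a linear SDFE if and only if, for all $i$, $M_{-i}(B)\succ0$ and
\begin{equation}\label{eq:br}
B_i=F_i(B):=\big(H_i+\Lambda_i(B)\big)^{-1}.
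\end{equation}
\end{lemma}

Equation \eqref{eq:br} does not involve the state. In Examples \ref{ex:leontief} and \ref{ex:subst} it is the best-reply equation of \citet{biz}.

\subsection{Existence Theorem}

\begin{description}
\item[Condition T (thickness).] For every nonzero subspace $U\subseteq\ker B_c$,
\[
\sum_i\dim(V_i\T U)>2\dim U.
\]
\item[Condition R (returns).] For every nonzero subspace $W\subseteq\RR^m$,
\[
\sum_i\dim(W\cap V_i\ker H_i)<2\dim W.
\]
\end{description}

Condition T excludes hidden bilateral monopolies such as the one in Section \ref{sec:simple}, which drive slopes to zero. It is vacuous if all goods are consumed. Condition R excludes hidden Bertrand competition between constant-returns firms, which drives slopes to infinity. It is automatic if every $H_i\succ0$.

Let $\mathcal D$ be the set of profiles with $B_i\succ0$ and $2B_i^{-1}\succ H_i$ for all $i$. On this set, define the potential
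\[
\Psi(B)=\sum_i\Big[\log\det B_i+\log\det(2I-H_iB_i)\Big]-2\log\det M(B).
\]

\begin{teo}\label{thm:linear}
There is exactly one linear SDFE if and only if Conditions T and R hold. More precisely:
\begin{enumerate}
\item If both hold, the linear SDFE $B^*$ is the unique maximizer of $\Psi$, and the iterated best replies $F^k(B)$ converge to $B^*$ from every positive definite profile $B$.
\item If either fails, there is no linear SDFE or there is a continuum of them. If every $H_i\succ0$, there is none.
\end{enumerate}
\end{teo}

The proof is in Appendix \ref{app:linear}. The linear equilibria are the critical points of $\Psi$, and $\Psi$ is concave along paths on which slopes grow or decay exponentially. Its behavior far along such a path is determined by counting dimensions. Conditions T and R are exactly what makes $\Psi$ tend to $-\infty$ along every path.

The continuum in part 2 can occur. With one good, no consumers and two constant-returns firms with $V_i=1$, equation \eqref{eq:br} reduces to $B_1=B_2$.

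\section{Existence and network structure}\label{sec:network}

In Examples \ref{ex:leontief} and \ref{ex:subst} every $H_i\succ0$. A linear SDFE therefore exists if and only if Condition T holds, and it is then unique. In these cases the condition has a combinatorial form. Let $d$ be the number of pure intermediates, and let $\tilde v_i\in\RR^d$ be the restriction of $v_i$ to them.

\begin{cor}\label{cor:network}\leavevmode
\begin{enumerate}
\item With substitutable inputs, a linear SDFE exists if and only if each pure intermediate is traded by at least three firms.
\item In a Leontief economy, a linear SDFE exists if and only if, after deleting any one firm, the remaining vectors $\tilde v_i$ contain two disjoint bases of $\RR^d$.
\item In a standard network, existence requires that each nonempty set $G$ of pure intermediates has at least $2|G|+1$ firms that trade some good in $G$. Given the links, this is also sufficient for almost all input coefficients.
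\item Consider a Leontief supply chain in which layer $l<N$ turns good $l+1$ into good $l$ one for one, layer $N$ makes good $N$ from labor, and only good 1 is consumed. A linear SDFE exists if and only if at most one layer consists of a single firm.
\end{enumerate}
\end{cor}

Part 1 is the criterion of \citet{ak}, with price-taking consumers added. Part 2 is the hypothesis that must be added to Theorem 1 of \citet{biz} for its equilibrium to have positive slopes. Part 3 shows that, apart from coincidences among the coefficients, the links alone determine existence. The example of Section \ref{sec:simple} involves such a coincidence, and a natural one: the middle firms share a technology.

\section{General schedules}\label{sec:general}

For differentiable schedules, the counterpart of $M_{-i}$ is
\[
J_{-i}=B_c+\sum_{j\neq i}V_jD_ps_j(p,f_j).
\]
This matrix varies with prices and need not be symmetric.

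\begin{defi}
A profile is \emph{regular} if each $s_i$ is continuous in $(p,f_i)$ and continuously differentiable in $p$, and if everywhere, for all $i$ and $x\neq0$,
\[
x\T V_i(D_ps_i)x\ge0\qquad\text{and}\qquad x\T J_{-i}x>0.
\]
\end{defi}

The first inequality is the law of supply. The second ensures that price impacts are finite, and it follows from the first when all goods are consumed. Every linear SDFE is regular.

\subsection{Known costs}

In a Leontief economy, firms with parallel vectors $v_i$ are direct competitors. The next condition says that no group of direct competitors faces a perfectly inelastic rest of the economy.

\begin{description}
\item[Condition N (no isolated market).] For each $i$: if $B_cu=0$ and $v_j\T u=0$ for all $v_j$ not parallel to $v_i$, then $v_i\T u=0$.
\end{description}

\begin{teo}\label{thm:known}
Consider a standard network or, more generally, a Leontief economy satisfying Condition N. Fix $f$ and let $\mathcal E=\RR^m\times\{f\}$. In every regular SDFE on $\mathcal E$, the schedules $s_i(\cdot,f_i)$ are those of a linear SDFE. Hence a regular SDFE on $\mathcal E$ exists if and only if Condition T holds, and these schedules are then unique.
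\end{teo}

The proof, in Appendix \ref{app:known}, has two parts. The first shows that the rest of the network presents each group of direct competitors with a linear demand curve. The reason is that a firm's first-order condition makes its price impact a function of its own margin alone, while the other margins can vary. This reduces the problem to a single market, which is the subject of the second part.

\begin{prop}\label{prop:single}
Let $\rho>0$, $h_i>0$ and $f_i\in\RR$. Let $s_1,\dots,s_n$ be nondecreasing $C^1$ functions such that, for all $i$ and all $x\in\RR$,
\begin{equation}\label{eq:single}
x-f_i=\Big(h_i+\frac1{\rho+\sum_{j\ne i}s_j'(x)}\Big)s_i(x).
\end{equation}
Then each $s_i$ is a positive multiple of $x-f_i$.
\end{prop}

The system \eqref{eq:single} is singular at each $f_i$ and does not reduce to one equation. The proof uses two weighted sums of the firms' deviations from the linear equilibrium, which decrease in the price except where all firms deviate in the same direction.

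Condition N cannot simply be dropped. The next example is an instance of the familiar multiplicity in auctions of an inelastic quantity \citep{wz}.

\begin{example}[An isolated market]\label{ex:isolated}
Take one good, $B_c=0$, and four firms with $v_i=h_i=1$ and $f_i=0$. Conditions T and R hold. For any $c\ge0$, let all firms submit the inverse of $\phi(t)=\frac32t+ct^3$. A firm that sells $y$ receives the price $\phi(t)$, where $t=(A-y)/3$. Since $\phi(t)=t+t\phi'(t)/3$, its marginal profit is $(t-y)(1+\phi'(t)/3)$. So $y=A/4$ is optimal, and each $c$ gives a regular SDFE on $\RR\times\{0\}$.
\end{example}

\subsection{Uncertain costs}

Any amount of uncertainty about costs removes this multiplicity. It also removes the need for fixed proportions and for unbounded shocks.

\begin{teo}\label{thm:shocks}
Consider any economy of Section \ref{sec:model} and any nonempty open set $\mathcal E$ of states. A regular SDFE on $\mathcal E$ exists if and only if a linear SDFE exists. If Conditions T and R hold, every regular SDFE on $\mathcal E$ gives the same prices and activity levels as $B^*$ in every state of $\mathcal E$.
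\end{teo}

The proof is in Appendix \ref{app:shocks}. A firm cannot condition on its rivals' costs, so its price impact cannot depend on them. This forces $s_i=B_i(p)z_i$, where $B(p)$ solves a nonsymmetric version of \eqref{eq:br} at each price. Under Conditions T and R, the only admissible solution is $B^*$.

\section{The role of multilateral market power}\label{sec:multi}

Suppose that firm $i$ takes as given the prices of all goods outside a set $\mathcal G_i$. Its perceived price impact is the symmetric matrix defined by
\begin{equation}\label{eq:restricted}
y\T\Lambda_i^{\mathcal G}(B)y=\max\big\{2y\T V_i\T x-x\T M_{-i}(B)x:\ x_g=0\text{ for }g\notin\mathcal G_i\big\}.
\end{equation}
This amounts to inverting only the $\mathcal G_i$ block of $M_{-i}$. The unilateral and local models of \citet[Proposition 3]{biz} are special cases, and the multilateral model has every good in every $\mathcal G_i$. For the restricted models, that paper obtains a smallest and a largest equilibrium, and its Theorem 3 compares them with the multilateral one. In fact the equilibrium with positive slopes is unique, and the comparison extends to any two nested specifications.

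\begin{prop}\label{prop:uni}
Suppose that every $H_i\succ0$ and that Condition T holds. For each $\mathcal G$, the equations $B_i=(H_i+\Lambda_i^{\mathcal G}(B))^{-1}$ have a unique positive definite solution $B^{\mathcal G}$. If $\mathcal G_i\subseteq\mathcal K_i$ for all $i$, then $B^{\mathcal G}\succeq B^{\mathcal K}\succeq B^*$. If also $f=0$, the price index $A\T p$ is weakly higher under $\mathcal K$ than under $\mathcal G$.
\end{prop}

\section{Conclusion}

Two rank conditions determine whether competition in schedules has a unique linear equilibrium in a production network. Under the hypotheses of Theorem \ref{thm:known} or Theorem \ref{thm:shocks}, that equilibrium is also unique among regular nonlinear schedules. These two theorems concern ex-post equilibria, use demand shocks in every market, and allow quantities of either sign. I have not settled whether Theorem \ref{thm:known} extends to firms with several activities when costs are known.

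\appendix
\section*{Appendix}

\section{Proofs of Section \ref{sec:solution}}

\subsection{Proof of Lemma \ref{lem:br}}

Since $M(B)\succ0$, markets clear at a unique price. As $A$ varies, $p$ takes all values, and so do $z_i$ and $y_i=B_iz_i$.

Suppose $M_{-i}u=0$ with $u\ne0$. Then $V_i\T u\neq0$, so $y_i\T V_i\T u\ne0$ in some state. Moving the price along $u$ with $y_i$ fixed keeps markets clear and makes profit unbounded. So equilibrium requires $M_{-i}\succ0$.

If $M_{-i}\succ0$, the firm's profit along its residual schedule is quadratic in $y_i$, with Hessian $-(H_i+2\Lambda_i)\prec0$. The first-order condition is $z_i=(H_i+\Lambda_i)y_i$. It holds in all states if and only if \eqref{eq:br} does. \qed

\subsection{Proof of Theorem \ref{thm:linear}}\label{app:linear}

\paragraph{Potential}
I first show that the linear SDFE are the critical points of $\Psi$ in $\mathcal D$. Using $\det(2I-H_iB_i)=\det(2B_i^{-1}-H_i)\det B_i$, we get
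\begin{equation}\label{eq:grad}
\tfrac12\nabla_{B_i}\Psi=B_i^{-1}-B_i^{-1}(2B_i^{-1}-H_i)^{-1}B_i^{-1}-V_i\T M^{-1}V_i .
\end{equation}
At a critical point $V_i\T M^{-1}V_i\prec B_i^{-1}$, which by Schur complements is equivalent to $M_{-i}\succ0$. Whenever $M_{-i}\succ0$, the Woodbury identity gives
\[
V_i\T M^{-1}V_i=(B_i+\Lambda_i^{-1})^{-1}=B_i^{-1}-B_i^{-1}(B_i^{-1}+\Lambda_i)^{-1}B_i^{-1}.
\]
So \eqref{eq:grad} vanishes if and only if $2B_i^{-1}-H_i=B_i^{-1}+\Lambda_i$, which is \eqref{eq:br}. Every solution of \eqref{eq:br} lies in $\mathcal D$, because $2B_i^{-1}-H_i=H_i+2\Lambda_i\succ0$.

\paragraph{Concavity}
A \emph{path} is a curve of the form
\[
B_i(t)=\sum_{a\in\mathcal A_i}e^{t\xi_a}g_ag_a\T,
\]
where the index sets $\mathcal A_i$ are disjoint, $(g_a)_{a\in\mathcal A_i}$ is a basis of $\RR^{r_i}$, and the real numbers $\xi_a$ are not all zero. By simultaneous diagonalization, any two distinct positive definite profiles are $B(0)$ and $B(1)$ for some path.

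Put $w_a=V_ig_a$ for $a\in\mathcal A_i$. Write $B_c=\sum_{a\in\mathcal A_c}w_aw_a\T$ for a further index set $\mathcal A_c$, and set $\xi_a=0$ there. The Cauchy--Binet formula gives
\begin{equation}\label{eq:path}
\Psi(B(t))=\text{const}+t\sum_a\xi_a-2\log\sum_Kc_Ke^{t\xi(K)}+\sum_i\log\det(2I-N_i(t)).
\end{equation}
Here $K$ ranges over the index sets for which $(w_a)_{a\in K}$ is a basis of $\RR^m$, $c_K>0$, $\xi(K)=\sum_{a\in K}\xi_a$, and $N_i(t)=H_i^{1/2}B_i(t)H_i^{1/2}$.

We have $B(t)\in\mathcal D$ if and only if $N_i(t)\prec2I$ for all $i$. Since $N_i''\succeq0$, such $t$ form an open interval. On this interval, with $P_i=(2I-N_i)^{-1}$,
\[
\frac{\dd^2}{\dd t^2}\log\det(2I-N_i)=-\operatorname{tr}(P_iN_i'')-\operatorname{tr}\big((P_i^{1/2}N_i'P_i^{1/2})^2\big)\le0.
\]
The logarithm of a positive sum of exponentials is convex, so $\Psi$ is concave along every path. Critical points are therefore the same as global maximizers. If every $H_i\succ0$, then $N_i''\neq0$ for some $i$, and the concavity is strict.

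\paragraph{Behavior at the boundary}
Assume Conditions T and R, and take a path with $B(0)\in\mathcal D$. I claim that $\Psi(B(t))\to-\infty$ at the right end of the interval.

If that end is finite, some $\det(2I-N_i(t))$ tends to zero and the claim is clear. Suppose it is infinite. Then each $N_i(t)$ is bounded for $t\ge0$, so $H_ig_a=0$ whenever $a\in\mathcal A_i$ and $\xi_a>0$. The last sum in \eqref{eq:path} is bounded above. It is thus enough to find a basis $K$ with $\sum_a\xi_a<2\xi(K)$.

Let $W_s=\operatorname{span}\{w_a:\xi_a>s\}$. Choose $K$ greedily, scanning the $w_a$ in decreasing order of $\xi_a$. For every $s$, exactly $\dim W_s$ elements of $K$ have $\xi_a>s$. Hence
\begin{multline}\label{eq:layers}
\sum_a\xi_a-2\xi(K)=\int_0^\infty\big(\#\{a:\xi_a>s\}-2\dim W_s\big)\dd s\\
-\int_{-\infty}^0\big(\#\{a:\xi_a\le s\}-2\dim W_s^\perp\big)\dd s.
\end{multline}

For $s>0$, the vectors $w_a$ with $a\in\mathcal A_i$ and $\xi_a>s$ are independent and lie in $W_s\cap V_i\ker H_i$. By Condition R, the first integrand is negative if some $\xi_a>s$. Otherwise it is zero.

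For $s<0$, the space $W_s$ contains the range of $B_c$, so $W_s^\perp\subseteq\ker B_c$. The space $V_i\T W_s^\perp$ is orthogonal to every $g_a$ with $a\in\mathcal A_i$ and $\xi_a>s$. Its dimension is therefore at most $\#\{a\in\mathcal A_i:\xi_a\le s\}$. If some $\xi_a\le s$, the second integrand is positive: by Condition T if $W_s^\perp\ne0$, and trivially if $W_s^\perp=0$. If no $\xi_a\le s$, then $W_s=\RR^m$ and the integrand is zero.

Since $\xi\neq0$, expression \eqref{eq:layers} is negative, and the claim follows.

\paragraph{Existence}
Fix $\varepsilon>0$ such that the profile $B_i=\varepsilon I$ is in $\mathcal D$. Write positive definite profiles as $B_i=\varepsilon e^{X_i}$ with $X_i$ symmetric. Setting $\Psi=-\infty$ outside $\mathcal D$ gives a continuous function of $X$ with values in $[-\infty,\infty)$. Consider the set of $X$ where this function is at least its value at $0$. The set is closed. Rays from $0$ are paths, so the set is star-shaped about $0$ and, by the claim, contains no ray. A closed star-shaped set with no ray is bounded. So $\Psi$ attains its maximum in $\mathcal D$.

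\paragraph{Uniqueness}
If there were two maximizers, $\Psi$ would be constant on the path between them. Expression \eqref{eq:path} is real-analytic in $t$, so it would be constant on its whole interval. This contradicts the claim.

\paragraph{Convergence}
The kernel of $M_{-i}(B)$ is the same at all positive definite profiles, so $F$ is defined at all of them. It is continuous and order-preserving. Since $B_c\succeq0$ and $H_i\succeq0$,
\begin{equation}\label{eq:subhom}
F(tB)\succeq tF(B)\ \text{ for }0<t\le1,\qquad F(tB)\preceq tF(B)\ \text{ for }t\ge1.
\end{equation}
Given $B$, choose $t\ge1$ with $B^*/t\preceq B\preceq tB^*$. By \eqref{eq:subhom}, $F^k(B^*/t)$ increases and stays below $B^*$, while $F^k(tB^*)$ decreases and stays above $B^*$. Both limits are positive definite fixed points, so both equal $B^*$. The sequence $F^k(B)$ lies between the two. This proves part 1.

\paragraph{Necessity}
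Suppose that $B$ is a linear SDFE and that one of the conditions fails. Given subspaces $Y_i\subseteq\RR^{r_i}$, we can write $B_i=\sum_ag_ag_a\T$ for a basis $(g_a)$ that contains a basis of $Y_i$. To do so, apply $B_i^{1/2}$ to an orthonormal basis that extends one of $B_i^{-1/2}Y_i$.

If Condition T fails at $U$, take $Y_i=(V_i\T U)^\perp$. Set $\xi_a=0$ if $g_a\in Y_i$ and $\xi_a=-1$ otherwise. Then $\sum_a\xi_a\ge-2\dim U$. Every $w_a$ with $\xi_a=0$ lies in $U^\perp$, so $\xi(K)\le-\dim U$ for every basis $K$.

If Condition R fails at $W$, take $Y_i=\{y\in\ker H_i:V_iy\in W\}$. Set $\xi_a=1$ if $g_a\in Y_i$ and $\xi_a=0$ otherwise. Then $\sum_a\xi_a\ge2\dim W$, and $\xi(K)\le\dim W$ for every basis $K$.

In both cases $\xi\ne0$, $\sum_a\xi_a\ge2\xi(K)$ for all $K$, and $N_i(t)\preceq N_i(0)$ for $t\ge0$. So the path stays in $\mathcal D$ and \eqref{eq:path} is bounded below on $[0,\infty)$. It is also concave and maximal at $t=0$, so it is constant. Every $B(t)$ with $t\ge0$ is therefore a linear SDFE. If every $H_i\succ0$, this contradicts strict concavity. This proves part 2. \qed

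\section{Proofs of Section \ref{sec:network}}

\subsection{Proof of Corollary \ref{cor:network}}

Identify $\ker B_c$ with $\RR^d$. In each part we must check Condition T.

\textbf{Part 1.} Necessity follows by taking $U$ to be a coordinate axis. Conversely, a subspace $U$ of dimension $k$ projects bijectively onto some set $G$ of $k$ coordinates. Then $\dim(V_i\T U)\ge|G\cap\mathcal N(i)|$, and these numbers add up to at least $3k$.

\textbf{Part 2.} With $Z=U^\perp$, Condition T says that at least $2(d-\dim Z)+1$ of the $\tilde v_i$ lie outside each proper subspace $Z$ of $\RR^d$. Equivalently, after any one deletion, at least $2(d-\dim Z)$ do. The base packing theorem of \citet{edmonds} states that a finite family in $\RR^d$ contains two disjoint bases if and only if at least $2(d-\dim Z)$ of its members lie outside each subspace $Z$. The result follows.

\textbf{Part 3.} Necessity follows by taking $U=\RR^G$. Conversely, delete any firm. By Hall's marriage theorem, we can assign to each pure intermediate two of the remaining firms that trade it, using no firm twice. This gives two disjoint groups of $d$ firms, each matched with the pure intermediates.

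The determinant of the vectors $\tilde v_i$ in a group is a polynomial in the input coefficients. The monomial contributed by the matching cannot cancel. Indeed, it identifies the firms that are matched to an input, together with those inputs, and each other firm must be matched to its only output. So both determinants are nonzero outside a null set. There are finitely many deletions, and part 2 applies.

\textbf{Part 4.} Let $n_l$ be the number of firms in layer $l$. The map from price changes to changes in the $N$ margins identifies $\ker B_c$ with $\{z\in\RR^N:\sum_lz_l=0\}$. Among the nonzero subspaces whose support is a set $L$ of layers, the largest dimension is $|L|-1$. So Condition T says that $\sum_{l\in L}n_l\ge2|L|-1$ whenever $|L|\ge2$. This holds if and only if at most one $n_l$ equals 1. \qed

\section{Proofs of Section \ref{sec:general}}

At a regular profile $J_{-i}$ is invertible. By the implicit function theorem, firm $i$ can vary $y_i$ locally, and $\partial p/\partial y_i=-J_{-i}^{-1}V_i$. Every regular SDFE therefore satisfies, at the clearing price of each state in $\mathcal E$,
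\begin{equation}\label{eq:foc}
z_i=(H_i+\Lambda_i\T)s_i(p,f_i),\qquad\text{where }\Lambda_i=V_i\T J_{-i}^{-1}V_i.
\end{equation}

\subsection{Proof of Proposition \ref{prop:single}}

The case $n=1$ is immediate, so let $n\ge2$. Define the positive continuous functions
\[
\Sigma=\rho+\sum_js_j',\qquad\eta_i=\Sigma-s_i',\qquad\beta_i=\frac{\eta_i}{1+h_i\eta_i},\qquad\sigma_i=\beta_i+\eta_i.
\]
Equation \eqref{eq:single} says that $s_i(x)=\beta_i(x)(x-f_i)$. We have $\beta_i=\gamma_i(\sigma_i)$, where $\gamma_i:[0,\infty)\to[0,1/h_i)$ is the inverse of $\beta\mapsto\beta+\beta/(1-h_i\beta)$. The function $\gamma_i$ is concave, and $0<\gamma_i'<1$.

The function $\delta(\sigma)=\sigma-\rho-\sum_j\gamma_j(\sigma)$ is convex, is negative at $0$, and tends to $+\infty$. It has a unique zero $\sigma^*$, beyond which it is increasing. Set $\beta_i^*=\gamma_i(\sigma^*)$ and $\eta_i^*=\sigma^*-\beta_i^*=\rho+\sum_{j\ne i}\beta_j^*$. Measure deviations from these values by
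\[
w_i=\beta_i-\beta_i^*,\qquad e_i=\eta_i-\eta_i^*,\qquad u_i=(x-f_i)w_i=s_i-\beta_i^*(x-f_i).
\]
The numbers $w_i$, $e_i$ and $\sigma_i-\sigma^*$ have the same sign. With $g=\sum_ju_j'$, we have
\begin{equation}\label{eq:dev}
u_i'=g-e_i,\qquad(n-1)g=\sum_je_j.
\end{equation}
We must show that $w\equiv0$. Let $O^+$ be the open set where all $w_i>0$, let $O^-$ be the open set where all $w_i<0$, and let $O=O^+\cup O^-$. Put $\underline f=\min_if_i$ and $\overline f=\max_if_i$.

\paragraph{Step 1: $O\subseteq[\underline f,\overline f]$.}
For $x>\overline f$ the functions $\beta_i$ are $C^1$, and
\[
(x-f_i)\beta_i'=\Sigma-\sigma_i,\qquad(n-1)\Sigma=\sum_j\big(\sigma_j-\gamma_j(\sigma_j)\big)-\rho.
\]
Let $\underline\sigma=\min_i\sigma_i$ and $\overline\sigma=\max_i\sigma_i$. Since $\sigma-\gamma_j(\sigma)$ is increasing,
\[
(n-1)(\Sigma-\underline\sigma)\ge\delta(\underline\sigma),\qquad(n-1)(\Sigma-\overline\sigma)\le\delta(\overline\sigma).
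\]
Using $\sigma_i'=\beta_i'/\gamma_i'(\sigma_i)$, the locally Lipschitz functions $\underline\sigma$ and $\overline\sigma$ satisfy, almost everywhere,
\[
\underline\sigma'\ge\frac{\delta(\underline\sigma)}{(n-1)(x-\underline f)}\ \text{ if }\underline\sigma>\sigma^*,\qquad
\overline\sigma'\le\frac{\delta(\overline\sigma)}{(n-1)(x-\underline f)}\ \text{ if }\overline\sigma<\sigma^*.
\]
Suppose $x_0>\overline f$ is in $O^+$. From $x_0$ on, $\underline\sigma$ increases and $\underline\sigma'\ge c/(x-\underline f)$ for some $c>0$, so $\underline\sigma\to\infty$. Then $\sum_{j\ne i}s_j'\to\infty$, which contradicts $s_j\le(x-f_j)/h_j$.

Suppose instead that $x_0>\overline f$ is in $O^-$. Since $\delta$ is negative and bounded away from zero on $[0,\overline\sigma(x_0)]$, the function $\overline\sigma$ eventually becomes negative, which is impossible.

The reflection $s_i(x)\mapsto-s_i(-x)$, $f_i\mapsto-f_i$ preserves \eqref{eq:single} and excludes $x_0<\underline f$.

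\paragraph{Step 2: two decreasing functions.}
Define
\[
\Phi^\pm(x)=\sum_i(x-f_i)\max\{\pm w_i(x),0\}.
\]
Both functions are nonpositive for $x\le\underline f$ and nonnegative for $x\ge\overline f$. I claim that, almost everywhere outside $O$, both have a nonpositive derivative, and a negative one unless $w(x)=0$.

The $i$-th term of $\Phi^+$ equals $\max\{u_i,0\}$ for $x\ge f_i$ and $\min\{u_i,0\}$ for $x\le f_i$. So $\Phi^+$ is locally Lipschitz. With $P=\{i:w_i(x)>0\}$, equation \eqref{eq:dev} gives, almost everywhere,
\[
(\Phi^+)'=\sum_{i\in P}(g-e_i)=-\Big(1-\frac{|P|}{n-1}\Big)\sum_{i\in P}e_i+\frac{|P|}{n-1}\sum_{i\notin P}e_i.
\]
This is zero if $w(x)=0$. Let $x\notin O$ and $w(x)\neq0$. If no $w_k(x)$ vanishes, then $1\le|P|\le n-1$ and the last expression is negative. On the set where some $w_k$ vanishes we have $u_k=e_k=0$, so $u_k'=0$ and $g=0$ almost everywhere on that set. Then $\sum_je_j=0$, so $P$ is nonempty and $(\Phi^+)'=-\sum_{i\in P}e_i<0$.

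Changing the signs of $u$, $w$, $e$ and $g$ proves the claim for $\Phi^-$.

\paragraph{Step 3: if $w(x_1)=0$ and some $f_k\ne x_1$, then $w=0$ near $x_1$.}
Near $x_1$ we have $|e_i|\le C|w_i|$ for a constant $C$. Let $E$ be the largest value of any $|e_i|$ on $[x_1-\varepsilon,x_1+\varepsilon]$, and suppose $E>0$. By \eqref{eq:dev}, $|u_i'|\le3E$ on this interval, so $|u_i|\le3\varepsilon E$. For small $\varepsilon$, every firm with $f_k\neq x_1$ therefore has $|e_k|\le C_1\varepsilon E$, where $C_1$ does not depend on $\varepsilon$.

If $C_1\varepsilon<1$, the value $E$ must be attained by a firm $j$ with $f_j=x_1$, at some $x\neq x_1$. Say $e_j(x)=E$, the other sign being symmetric. Since $w_j$ is an increasing function of $e_j$, it too is maximal on the interval at $x$. So $(x-x_1)w_j'(x)\ge0$, and at $x$
\[
g=e_j+u_j'=e_j+w_j+(x-x_1)w_j'\ge(1+1/C)E.
\]
But at least one firm has $f_k\neq x_1$, so \eqref{eq:dev} gives $g\le(1+C_1\varepsilon)E$. For small $\varepsilon$ this is a contradiction. Hence $E=0$.

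\paragraph{Step 4: conclusion.}
Suppose $O$ is nonempty. It is open, so Step 1 gives $\underline f<\overline f$, and $x_1=\sup O$ is finite. If $x_1$ is in the closure of $O^+$, then $\Phi^-(x_1)=0$. Otherwise it is in the closure of $O^-$, and $\Phi^+(x_1)=0$. The function that vanishes at $x_1$ is nonincreasing on $[x_1,\infty)$ and eventually nonnegative, so it is zero there. By Step 2 and continuity, $w=0$ on $[x_1,\infty)$. By Step 3, $w=0$ near $x_1$, which contradicts $x_1=\sup O$.

So $O$ is empty, and $\Phi^+$ is nonincreasing on $\RR$. It is nonpositive far to the left and nonnegative far to the right, so it is identically zero. By Step 2 and continuity, $w\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:known}}\label{app:known}

\paragraph{Standard networks satisfy Condition N.}
The argument adapts that of Lemma A.1 in \citet{biz}. Fix $i$ and take a shortest chain of input-output relations from its output to a consumption good. Select one producer of each good, including $i$ and the firms on the chain. Their vectors are the rows of a matrix $I-\Gamma$, where $\Gamma$ is nonnegative and, by viability, has spectral radius below 1. The rows are independent, so no other selected vector is parallel to $v_i$.

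Let $u$ be as in the hypothesis of Condition N. Then $u=(v_i\T u)\sum_{k\ge0}\Gamma^ke$, where $e$ is the coordinate vector of the output of $i$. The sum has a positive entry at the consumption good that ends the chain. Since $B_cu=0$, it follows that $v_i\T u=0$.

\paragraph{Price impacts depend only on own margins.}
Rescale activities, with a change of sign if needed, so that parallel vectors $v_i$ are equal. Consider a regular SDFE on $\mathcal E$. The law of supply says that $(x\T v_i)(x\T\nabla s_i)\ge0$ for all $x$, so $\nabla s_i$ is a nonnegative multiple of $v_i$. We can thus write $s_i=s_i(v_i\T p)$ for a nondecreasing $C^1$ function, and
\[
J_{-i}(p)=B_c+\sum_{j\ne i}s_j'(v_j\T p)v_jv_j\T\succ0.
\]
Every $p$ is the clearing price for some $A$. So \eqref{eq:foc} gives, for all $p$,
\begin{equation}\label{eq:foc1}
s_i(v_i\T p)=\frac{v_i\T p-f_i}{h_i+\Lambda_i(p)}.
\end{equation}
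In particular, $s_i$ is not constant and $|s_i(x)|\le|x-f_i|/h_i$. Also, $\Lambda_i(p)=\lambda_i(v_i\T p)$ for a positive continuous function $\lambda_i$. This follows from \eqref{eq:foc1} where $v_i\T p\ne f_i$, and by continuity elsewhere.

\paragraph{A firm moves prices in a fixed direction.}
This step is a convex case of the cylinder theorem of \citet{hn}, which I prove directly. Fix $i$, take a function $\theta$ with $\theta''=1/\lambda_i$, and let
\[
\varphi(p)=\tfrac12p\T B_cp+\sum_{j\ne i}\int_0^{v_j\T p}s_j(x)\,\dd x-\theta(v_i\T p).
\]
Its Hessian is $N(p)=J_{-i}(p)-v_iv_i\T/\Lambda_i(p)$. By the Cauchy--Schwarz inequality, $N(p)\succeq0$, with kernel spanned by $J_{-i}(p)^{-1}v_i$. So $\varphi$ is convex, and the set $L=\{p:\nabla\varphi(p)=\nabla\varphi(0)\}$ is closed and convex.

If $p\in L$, the gradient is constant on the segment from $0$ to $p$, so $N(0)p=0$. Thus $L$ is contained in the line $\ker N(0)=\RR u$, where we may take $v_i\T u=1$. Through each point of $L$ passes the $C^1$ curve of prices obtained by varying $y_i$ locally with $A$ fixed. Its velocity $-J_{-i}^{-1}v_i$ is nonzero and lies in $\ker N$, so the curve stays in $L$. Hence $L$ is both open and closed in the line, and $L=\RR u$.

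It follows that $\varphi$ is affine on $\RR u$. For any $p$, convexity gives $\varphi(tu)\ge\varphi(p)+\nabla\varphi(p)\T(tu-p)$ for all real $t$. This forces $\nabla\varphi(p)\T u=\nabla\varphi(0)\T u$. Differentiating, we get $N(p)u=0$ for all $p$.

\paragraph{Reduction to one market.}
Write $v=v_i$ and $\mathcal I=\{j:v_j=v\}$, and define
\[
\rho=\min_{x:\,v\T x=1}x\T\Big(B_c+\sum_{j\notin\mathcal I}s_j'(v_j\T p)v_jv_j\T\Big)x.
\]
For each $k\in\mathcal I$,
\begin{equation}\label{eq:rho1}
\frac1{\Lambda_k}=\min_{x:\,v\T x=1}x\T J_{-k}x=\rho+\sum_{j\in\mathcal I\setminus\{k\}}s_j'(v\T p).
\end{equation}
So $\rho$ is a continuous function of $v\T p$. Combining \eqref{eq:rho1} for $k=i$ with $u\T N(p)u=0$ gives
\begin{equation}\label{eq:rho2}
\rho(v\T p)=u\T B_cu+\sum_{j\notin\mathcal I}(v_j\T u)^2s_j'(v_j\T p).
\end{equation}

For each $j\notin\mathcal I$, choose $a_j$ with $v_j\T a_j=0$ and $v\T a_j=1$. For any real $t$, take finite differences of \eqref{eq:rho2} successively with the steps $ta_j$, $j\notin\mathcal I$, and $tu$. This annihilates the right-hand side. So a finite difference of $\rho$ of fixed order vanishes for every step $t$. By Fr\'echet's classical theorem, a continuous function with this property is a polynomial.

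Now integrate \eqref{eq:rho2} along $p=tu$. Each $s_j$ grows at most linearly, so $\int_{-T}^T\rho=O(T)$. A nonnegative polynomial with this property is constant.

If the constant were zero, \eqref{eq:rho2} would give $B_cu=0$. It would also give $v_j\T u=0$ for all $j\notin\mathcal I$, because no $s_j$ is constant. This contradicts Condition N, so $\rho>0$.

By \eqref{eq:foc1} and \eqref{eq:rho1}, the firms in $\mathcal I$ satisfy \eqref{eq:single}. Proposition \ref{prop:single} gives $s_i=B_iz_i$ with $B_i>0$. This holds for every $i$, so \eqref{eq:foc1} becomes \eqref{eq:br}. Lemma \ref{lem:br} and Theorem \ref{thm:linear} complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:shocks}}\label{app:shocks}

Write $\operatorname{sym}X=(X+X\T)/2$. The formulas for $M_{-i}(B)$ and $\Lambda_i(B)$ also make sense for nonsymmetric profiles. We need the following Lemma.

\begin{lemma}\label{lem:nonsym}
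Suppose that each $M_{-i}$ is positive definite at positive definite profiles. Let $B$ satisfy $\operatorname{sym}B_i\succ0$ and $B_i^{-1}=H_i+\Lambda_i(B)\T$ for all $i$. Then a linear SDFE exists. If Conditions T and R hold, then $B=B^*$.
\end{lemma}

\begin{proof}
Let $S_i=\operatorname{sym}B_i$, $\Omega_i=B_i-S_i$ and $Q_i=(\operatorname{sym}(B_i^{-1}))^{-1}$. Then
\begin{equation}\label{eq:QS}
Q_i=B_i\T S_i^{-1}B_i=S_i+\Omega_i\T S_i^{-1}\Omega_i.
\end{equation}
I show that $F(S)\preceq S$ and $F(Q)\succeq Q$.

Fix $i$ and $y\in\RR^{r_i}$. Put $u=M_{-i}(B)^{-1}V_iy$, $z=H_iy+V_i\T u$ and $\kappa=u\T M_{-i}(B)u$. Then $y=B_i\T z$, so
\begin{equation}\label{eq:energy}
z\T S_iz=y\T Q_i^{-1}y=y\T z=y\T H_iy+\kappa.
\end{equation}
Since $\kappa=u\T M_{-i}(S)u$, for every $x\in\RR^{r_i}$ we have
\[
2x\T z=2x\T H_iy+2x\T V_i\T u\le x\T\big(H_i+\Lambda_i(S)\big)x+y\T H_iy+\kappa.
\]
Taking $x=F_i(S)z$ and using \eqref{eq:energy} gives $z\T F_i(S)z\le z\T S_iz$. As $y$ varies, $z$ takes all values, so $F(S)\preceq S$.

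Next put $y_j=B_jV_j\T u$ for $j\ne i$. Then
\[
V_iy=B_cu+\sum_{j\neq i}V_jy_j,\qquad\kappa=u\T B_cu+\sum_{j\ne i}y_j\T Q_j^{-1}y_j.
\]
Bounding term by term, $2x\T V_iy\le x\T M_{-i}(Q)x+\kappa$ for every $x\in\RR^m$. Taking $x=M_{-i}(Q)^{-1}V_iy$ gives $y\T\Lambda_i(Q)y\le\kappa$. By \eqref{eq:energy}, $H_i+\Lambda_i(Q)\preceq Q_i^{-1}$, so $F(Q)\succeq Q$.

Choose $t\in(0,1]$ with $tQ\preceq S$. By \eqref{eq:subhom}, the sequence $F^k(tQ)$ increases and is bounded by $S$. Its limit is a linear SDFE. Under Conditions T and R, both $F^k(Q)$ and $F^k(S)$ converge to $B^*$, so $Q\preceq B^*\preceq S$. By \eqref{eq:QS}, $\Omega_i=0$ and $B=B^*$.
\end{proof}

A linear SDFE is a regular SDFE on $\mathcal E$. Conversely, take a regular SDFE on $\mathcal E$ and a state $(A^0,f^0)\in\mathcal E$ with price $p^0$. The left-hand side of \eqref{eq:clear} is continuous in $(p,f)$, and $\mathcal E$ is open. So every $(p,f)$ in a box around $(p^0,f^0)$ arises in some state of $\mathcal E$, and \eqref{eq:foc} holds on the box.

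By regularity $\operatorname{sym}\Lambda_i\succ0$. The matrix $B_i:=(H_i+\Lambda_i\T)^{-1}$ therefore exists, $\operatorname{sym}B_i\succ0$, and
\[
s_i(p,f_i)=B_i\,(V_i\T p-f_i).
\]
By its definition, $B_i$ does not depend on $f_i$. It therefore equals $-\partial s_i/\partial f_i$, which does not depend on the other firms' costs. So $B_i=B_i(p)$. Its columns are difference quotients of $s_i$ with respect to $f_i$, so it is $C^1$ in $p$. For every direction $x$,
\[
(D_ps_j)x=B_j(p)V_j\T x+\big(\partial_xB_j(p)\big)(V_j\T p-f_j).
\]

Fix $p=p^0$. The last formula shows that $J_{-i}$ agrees on the box with an affine function $\tilde J_{-i}(f)$, defined for all $f$. After multiplication by $\det\tilde J_{-i}(f)$, the equation
\[
B_i(p^0)^{-1}=H_i+\big(V_i\T\tilde J_{-i}(f)^{-1}V_i\big)\T
\]
is a polynomial identity in $f$. It holds on an open set, and hence wherever $\tilde J_{-i}(f)$ is invertible.

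At the point $f_j=V_j\T p^0$ for all $j$, we have $\tilde J_{-i}=M_{-i}(B(p^0))$. By regularity, no $x\ne0$ has $B_cx=0$ and $V_j\T x=0$ for all $j\ne i$. So $M_{-i}$ is positive definite at positive definite profiles. In particular $M_{-i}(B(p^0))$ has a positive definite symmetric part, and is invertible.

Thus $B(p^0)$ satisfies the hypotheses of Lemma \ref{lem:nonsym}, and a linear SDFE exists. Under Conditions T and R, $s_i(p^0,f_i^0)=B_i^*(V_i\T p^0-f_i^0)$ for all $i$. By \eqref{eq:clear}, $p^0$ is then the price of the linear SDFE. \qed

\section{Proofs of Section \ref{sec:multi}}

\subsection{Proof of Proposition \ref{prop:uni}}

Let $F_i^{\mathcal G}=(H_i+\Lambda_i^{\mathcal G})^{-1}$. By \eqref{eq:restricted}, this map is continuous, order-preserving and bounded by $H_i^{-1}$, and $F^{\mathcal G}\succeq F^{\mathcal K}\succeq F$. Its iterates starting from $B^*$ increase to a positive definite fixed point.

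Uniqueness follows from the scaling argument of \citet{kras}. Let $B$ and $\tilde B$ be positive definite fixed points, and let $t$ be the largest number with $tB\preceq\tilde B$. If $t<1$, then for all $i$
\[
\tilde B_i\succeq F_i^{\mathcal G}(tB)\succeq\big(H_i+\Lambda_i^{\mathcal G}(B)/t\big)^{-1}\succ tB_i,
\]
which contradicts the choice of $t$. So $B\preceq\tilde B$, and by symmetry $B=\tilde B$.

The iterates of $F^{\mathcal G}$ starting from $B^{\mathcal K}$ also increase to a fixed point, so $B^{\mathcal G}\succeq B^{\mathcal K}$. Finally, if $f=0$ then $A\T p=A\T M(B)^{-1}A$, which is nonincreasing in $B$. \qed

\end{document}
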